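\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{conven}[theor]{Convention}
\newtheorem{rem}[theor]{Remark}

\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\ord}{ord}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{(\mathbb C^*)}

\title[Trisecants and sparse discriminants]{Trisecants of monomial curves,
and singularities of sparse discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Esterov, Vladimirov and Yuran on the
generic singularities of the $A$-discriminant for $A\subset\Z$, and of their
fold and cusp theorem for projections of surfaces. The original proof uses the
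irreducibility of Schur polynomials, versal deformations and the theory of
sparse curve singularities. Ours rests on a consequence of Rolle's theorem:
the tangent lines to the monomial curve at three collinear points are pairwise
skew.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

{\bf The question: multiple roots of sparse polynomials.}
The classical discriminant looks like a cusp along the polynomials with a
triple root, and like a node along those with two double roots. Everything
worse has higher codimension. This matches Whitney's list \cite{W} of the
generic singularities of maps between surfaces: the {\it fold}
$(u,y)\mapsto(u,y^2)$, the {\it cusp} $(u,y)\mapsto(u,y^3+uy)$, and the
{\it double fold}, which is a pair of folds whose curves of critical values
cross transversally. We use the same names for the products of these with an
identity map.

If some monomials are forbidden, the conditions imposed by several multiple
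roots may become dependent, and even the dimension count is in doubt. Fix a set
$A=\{a_1<\dots<a_n\}\subset\Z$, and let $\C^A$ be the space of Laurent
polynomials $f=\sum_i c_it^{a_i}$. By a {\it root} we always mean a root in
$\C^*$. The {\it $A$-discriminant} $D_A\subset\C^A$ is the closure of the set
of polynomials with a multiple root \cite{GKZ}. Its {\it transversal
singularity} along a codimension 2 subvariety of $\C^A$ is the curve germ that
it cuts on a general plane through a general point of that subvariety.

\begin{conven}\label{conv}
Throughout, $n\ge6$, and no coset of a proper subgroup of $\Z$ contains $n-1$
elements of $A$.
\end{conven}

Under this assumption, Esterov, Vladimirov and Yuran described the strata of
$D_A$ up to codimension 2 in $\C^A$ \cite[Theorem 3.1]{EVY}. We reprove their
result in full as Theorem \ref{main}. Here is its short form.

\begin{theor}[see Theorem \ref{main}]\label{short}
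The transversal singularities of $D_A$ along the components of $\sing D_A$ are
all nodes and ordinary cusps if and only if each of the pairs
$$(a_2-a_1,\ a_3-a_2)\qquad\mbox{and}\qquad(a_n-a_{n-1},\ a_{n-1}-a_{n-2})$$
either equals $(1,2)$ or has second entry $1$.
\end{theor}

{\bf Reduction to trisecants.}
The main difficulty is to show that three double roots impose three
conditions. A polynomial with three double roots is a hyperplane tangent to
the monomial curve $(t^{a_1}:\dots:t^{a_n})$ at three points. A first order
computation gives the expected codimension unless these points are collinear,
and collinear triples do exist for some $A$. They are handled by the following
fact.

\begin{theor}[see Theorem \ref{ranks}]
If three distinct values of $t\in\C^*$ give collinear points of the monomial
curve, then the tangent lines at these points are pairwise skew.
\end{theor}

We use it twice. It shows that collinear triples move in at most one
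parameter, and that tangency at such a triple imposes at least four linear
conditions. Since $4-1=3$, the count is complete.

\begin{rem}
1. In \cite{EVY}, the bound on the family of collinear triples comes from the
Dvornicich--Zannier theorem on the irreducibility of Schur polynomials
\cite{DZ}. The four linear conditions come from a separate study of triples on
the unit circle, extending a lemma of \cite{ESV}. We need neither. We also
replace versal deformations by Weierstrass preparation, and do without the
formula of \cite{ESV} for $\delta$-invariants. No result of these three papers
is used in our proofs.

2. Several ideas are borrowed. Taking absolute values and applying Rolle's
theorem is the method of \cite[Lemma 2.11, Proposition 2.12]{EVY}, where it
treats two roots of different modulus. The case of proportional $L$ and $M$ in
our Lemma \ref{key} appears in \cite[Lemma 2.15]{EVY}. What we add is that the
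same argument, for roots of equal modulus, forces $M$ to be a multiple of
$\bar L$, and that this is incompatible with a third collinear point.

3. The proof of Theorem \ref{ranks}.4 is the classical proof of the trisecant
lemma, see \cite[Chapter III, \S1]{ACGH} and \cite[Section IV.3]{H}. The
variety $E$ and the tangent space computations in Section \ref{sdisc} are
standard in projective duality \cite[Chapter 1]{GKZ}; their counterparts for
$D_A$, including the parameterization of plane sections, are in
\cite[Section 3]{EVY}. For the parallel results on sparse resultants, see
\cite{S,ESV}.
\end{rem}

{\bf Projections of surfaces.}
The main application in \cite{EVY} also follows in a few lines.

\begin{theor}[see Theorem \ref{whitney}]
Let $N\subset\Z^3$ be a finite set whose third coordinates form the set $A$.
For a general Laurent polynomial $F$ supported at $N$, the projection of the
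surface $\{F=0\}\subset\CC^3$ along the third coordinate has only folds, cusps
and double folds.
\end{theor}

The enumerative formulas of \cite{EVY}, and the exact values of the Milnor
numbers computed there, are separate results that we do not discuss.

Section \ref{srank} contains the linear algebra, Section \ref{sdisc} the main
theorem, and Section \ref{ssurf} the application to surfaces.

\section{Ranks of Vandermonde type matrices}\label{srank}

Put $v(t)=(t^a)_{a\in A}$. We regard $v(t)$, $v'(t)$, $v''(t)$ as the linear
functionals on $\C^A$ that take $f$ to $f(t)$, $f'(t)$, $f''(t)$. The
nontrivial linear combinations of $v(p)$ and $v'(p)$ are the vectors
$(L(a)p^a)_{a\in A}$, where $L$ is a nonzero polynomial of degree at most 1.
We write $\bar L$ for the polynomial with the conjugate coefficients.

For $p\ne q$ in $\C^*$, the integers $a$ with a given value of $(p/q)^a$ lie
in a coset of a proper subgroup. So Convention \ref{conv} gives:
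\begin{equation}\label{nonconst}
(p/q)^a\mbox{ is not constant on any $n-1$ elements of }A.
\end{equation}

\begin{lemma}\label{key}
Let $p\ne q$ be in $\C^*$. Let $L$ and $M$ be polynomials of degree at most 1,
not both zero, such that $L(a)p^a=M(a)q^a$ for all $a\in A$. Then $M$ is a
nonzero constant multiple of $\bar L$, and is not a constant multiple of $L$.
\end{lemma}

\begin{proof}
Neither polynomial is zero, since the other would then have $n$ zeros. Put
$\lambda=2\log|p/q|$. The real function
$$\varphi(x)=L(x)\bar L(x)e^{\lambda x}-M(x)\bar M(x)$$
vanishes on $A$, so it has at least six zeros. By Rolle's theorem,
$\varphi'''$ has at least three. If $\lambda\ne0$, then $\varphi'''$ is
$e^{\lambda x}$ times a nonzero polynomial of degree at most 2, which is
impossible. Hence $\lambda=0$. Now $\varphi$ is a polynomial of degree at most
2 with six zeros, so $L\bar L=M\bar M$. By unique factorization, $M$ is a
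constant multiple of $L$ or of $\bar L$.

If $M=cL$, then $(p/q)^a=c$ for every $a\in A$ other than the zero of $L$.
This contradicts \eqref{nonconst}.
\end{proof}

Let $T$ be the variety of triples $(p,q,r)$ of distinct points of $\C^*$ for
which $v(p)$, $v(q)$, $v(r)$ are linearly dependent.

\begin{theor}\label{ranks}
1. For $p\in\C^*$, the vectors $v(p)$, $v'(p)$, $v''(p)$ are independent.

2. For $p\ne q$ in $\C^*$, the vectors $v(p)$, $v'(p)$, $v(q)$ are
independent.

3. For $(p,q,r)\in T$, the vectors $v(p)$, $v'(p)$, $v(q)$, $v'(q)$ are
independent.

4. We have $\dim T\le1$.
\end{theor}

\begin{proof}
1. A relation would give a nonzero polynomial of degree at most 2 vanishing on
$A$.

2. A relation would give polynomials $L$ and $M$ as in Lemma \ref{key}, with
$M$ constant. By the lemma, $L$ is then a nonzero constant too, so $M$ is a
multiple of $L$. The lemma forbids this.

3. By part 2, any two of $v(p)$, $v(q)$, $v(r)$ are independent. Thus
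\begin{equation}\label{tri}
v(r)=\alpha v(p)+\beta v(q),\qquad\alpha\beta\ne0.
\end{equation}
Suppose there is a nontrivial relation $L(a)p^a=M(a)q^a$, $a\in A$.
Multiplying \eqref{tri} by $L(a)$, we get another one:
$$L(a)r^a=\bigl(\alpha M(a)+\beta L(a)\bigr)q^a.$$
By Lemma \ref{key}, both $M$ and $\alpha M+\beta L$ are multiples of $\bar L$.
Hence $L$ and $\bar L$ are proportional, and $M$ is a multiple of $L$. This
contradicts the lemma.

4. Otherwise $T$ contains a holomorphic arc on which $r$ is constant and the
velocity $(\dot p,\dot q)$ is nonzero. On this arc $\alpha$ and $\beta$ are
holomorphic by Cramer's rule. Differentiating \eqref{tri} gives
$$0=\dot\alpha\,v(p)+\alpha\dot p\,v'(p)+\dot\beta\,v(q)+\beta\dot q\,v'(q),$$
contrary to part 3.
\end{proof}

Since $T$ is invariant under simultaneous scaling of $p$, $q$, $r$, part 4
says that it consists of finitely many orbits. So we have also recovered
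\cite[Theorem 1.5]{EVY}.

\section{Singularities of sparse discriminants}\label{sdisc}

Let $\pr_A$ be the projection of
$S=\{(f,t)\in\C^A\times\C^*\mid f(t)=0\}$ to $\C^A$, and put
$$D_{\min}=\{c_1=c_2=0\},\qquad D_{\max}=\{c_{n-1}=c_n=0\}.$$
The three {\it strata} $U$, $D_\prec$, $D_\times$ consist of the polynomials
outside $D_{\min}\cup D_{\max}$ whose multiple roots are, respectively,
exactly one double root, exactly one triple root, and exactly two double
roots. Let $\Sigma$ be the set of all other polynomials with a multiple root,
including $0$. Thus $\Sigma$ and the strata are disjoint constructible sets.

\begin{theor}\label{main}
Let $A$ satisfy Convention \ref{conv}.

1. All irreducible components of $\sing D_A$ have codimension 2 in $\C^A$.
Those that miss the torus $\CC^A$ are $D_{\min}$, if $a_3-a_2>1$, and
$D_{\max}$, if $a_{n-1}-a_{n-2}>1$.

2. A general $f\in D_{\min}$ has no multiple roots. If $a_3-a_2=1$, then $D_A$
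is smooth at $f$. If $(a_2,a_3)=(a_1+1,a_1+3)$, then the transversal
singularity at $f$ is an ordinary cusp. In all other cases it is a branch with
a strictly greater Milnor number. The mirror statement holds for $D_{\max}$.

3. The set $D_A$ is an irreducible hypersurface, and
\begin{equation}\label{decomp}
D_A=U\cup D_\prec\cup D_\times\cup\Sigma\cup D_{\min}\cup D_{\max}.
\end{equation}
The strata are nonempty, smooth and locally closed, and each of their
components meets the torus. Moreover:

-- $U$ is open and dense in $D_A$, and $\pr_A$ has a fold over each of its
points;

-- $D_\prec$ has pure codimension 1 in $D_A$; at each of its points $D_A$ is
transversally an ordinary cusp, and $\pr_A$ has a cusp over this point;

-- $D_\times$ has pure codimension 1 in $D_A$; at each of its points $D_A$ is
transversally a node, and $\pr_A$ has a double fold over this point;

-- $\Sigma$ has codimension at least 2 in $D_A$.

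4. Outside $D_{\min}\cup D_{\max}$, the singular locus of $D_A$ is contained
in $D_\prec\sqcup D_\times\sqcup\Sigma$.
\end{theor}

Restricting parts 3 and 4 to the torus gives the formulation in \cite{EVY}.
The first sentence of part 1 is stated there as a remark, with a sketch of a
different argument \cite[Remark 3.3]{EVY}. Theorem \ref{short} follows at once
from Theorem \ref{main}.

We prove parts 3 and 4 in Subsections \ref{sloc} and \ref{sdim}, and parts 2
and 1 in Subsection \ref{sinf}.

\subsection{Parameterization and normal forms}\label{sloc}

For $t\in\C^*$, the equations $f(t)=f'(t)=0$ are equivalent to
\begin{equation}\label{param}
c_1=\sum_{i\ge3}\frac{a_i-a_2}{a_2-a_1}\,c_i\,t^{a_i-a_1},\qquad
c_2=-\sum_{i\ge3}\frac{a_i-a_1}{a_2-a_1}\,c_i\,t^{a_i-a_2}.
\end{equation}
Let $E$ be the closure of their solution set in $\C^A\times\mathbb P^1$. Over
$t\ne\infty$, it is the graph of \eqref{param}, with coordinates
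$(t,c_3,\dots,c_n)$. The substitution $t\mapsto1/t$ gives a similar chart over
$t\ne0$. So $E$ is smooth and irreducible of dimension $n-1$.

The projection $\pi:E\to\C^A$ is proper, hence its image is $D_A$. Its fiber
over $f$ consists of the multiple roots of $f$, together with $0$ if
$f\in D_{\min}$ and $\infty$ if $f\in D_{\max}$. This proves \eqref{decomp}.
It also shows that $\pi$ is finite over $D_A\setminus\{0\}$, so $D_A$ is an
irreducible hypersurface.

\begin{prop}\label{normal}
Let $f$ belong to one of the strata, and let $p$ (and $q$) be its multiple
roots. There are local holomorphic coordinates on $\C^A$ centered at $f$, the
first two of which we call $u$ and $w$, with the following properties.
$$
\begin{array}{c|c|c|c|c}
\mbox{stratum}&S\mbox{ near the multiple roots}&D_A&
\mbox{the stratum}&\mbox{its tangent space}\\ \hline
U&y^2+u=0&u=0&u=0&h(p)=0\\
D_\prec&y^3+uy+w=0&4u^3+27w^2=0&u=w=0&h(p)=h'(p)=0\\
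D_\times&y^2+u=0;\ \ y^2+w=0&uw=0&u=w=0&h(p)=h(q)=0
\end{array}
$$
Here $h\in\C^A$ is a tangent vector at $f$. Near each multiple root, $y$ is
$t$ minus a holomorphic function on $(\C^A,f)$.
\end{prop}

\begin{proof}
Let $p$ be a root of $f$ of multiplicity $m\ge2$. Apply the Weierstrass
preparation theorem, and shift $t$ to remove the term of degree $m-1$. For
$(g,t)$ near $(f,p)$, we obtain
$$g(t)=e(g,t)\Bigl(y^m+\sum_{j=0}^{m-2}u_j(g)y^j\Bigr),\qquad y=t-\sigma(g),$$
where $e$, $u_j$, $\sigma$ are holomorphic, $e\ne0$, $u_j(f)=0$ and
$\sigma(f)=p$. Differentiating at $g=f$ in the direction $h$ gives
$$h(t)\equiv e(f,t)\sum_{j=0}^{m-2}du_j(h)\,(t-p)^j\pmod{(t-p)^{m-1}}.$$
So all $du_j(h)$ vanish if and only if $h$ vanishes at $p$ to order at least
$m-1$.

Collect the functions $u_j$ from all multiple roots of $f$. The common kernel
of their differentials is the space in the last column. By Theorem
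\ref{ranks}.2, its codimension equals the number of these functions, so they
extend to a coordinate system. This gives the second column.

Since $\pi$ is proper, the fiber of $\pi$ over any $g$ near $f$ lies near the
multiple roots of $f$. Hence $D_A$ and the stratum can be read off from the
polynomials in the second column.
\end{proof}

Solving the equations in the second column for $u$ or $w$ exhibits $\pr_A$ as
a fold, a cusp, and a double fold. The other columns show that the strata are
smooth and locally closed of the claimed dimensions, that $U$ is open in
$D_A$, and that the transversal singularities are as claimed. They also show
that $D_A$ is smooth along $U$, which with \eqref{decomp} proves part 4.

\subsection{Dimensions of the strata}\label{sdim}

\begin{prop}\label{sigma}
We have $\dim\Sigma\le n-3$.
\end{prop}

\begin{proof}
A multiple root at a given point imposes two independent linear conditions on
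the $(n-2)$-dimensional space $D_{\min}$. As the point varies in one
parameter, $\dim(\Sigma\cap D_{\min})\le n-3$. The same holds for $D_{\max}$.

Every other element of $\Sigma$ has distinct roots with multiplicities at
least $(4)$, $(3,2)$ or $(2,2,2)$. For each of these patterns, let $I$ be the
variety of tuples $(f,p)$, $(f,p,q)$ or $(f,p,q,r)$ formed by a polynomial and
such roots. We must bound the dimension of the image of $I$ in $\C^A$.

For the pattern $(2,2,2)$, the part of $I$ with $(p,q,r)\in T$ has dimension
at most $1+(n-4)$, by parts 3 and 4 of Theorem \ref{ranks}. We remove this
part from $I$.

Now differentiate the equation $f^{(j)}(p)=0$ along a holomorphic arc in $I$:
$$\dot f^{(j)}(p)+f^{(j+1)}(p)\,\dot p=0.$$
Thus, at a marked root of multiplicity at least $m$, the velocity $\dot f$
vanishes to order at least $m-1$. For the three patterns, this means that
$\dot f$ is annihilated, respectively, by
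$$v(p),\,v'(p),\,v''(p);\qquad v(p),\,v'(p),\,v(q);\qquad v(p),\,v(q),\,v(r).$$
The first two triples are independent by Theorem \ref{ranks}, and the third
because $(p,q,r)\notin T$. So the projection $I\to\C^A$ has rank at most $n-3$
at every smooth point of $I$. By generic smoothness, its image has dimension
at most $n-3$.
\end{proof}

{\it End of the proof of part 3.} All sets in \eqref{decomp} except $U$ have
dimension at most $n-2$, so $U$ is dense.

Consider the tuples $(f,p)$ and $(f,p,q)$ with $f\ne0$ and with distinct roots
of multiplicities at least $(3)$ and $(2,2)$. Such tuples exist because $n>4$.
They are defined by 3 equations in $n+1$ variables and by 4 equations in $n+2$
variables, and their projections to $\C^A$ have finite fibers. So both images
have dimension at least $n-2$ and cannot lie in $\Sigma$. Hence $D_\prec$ and
$D_\times$ are nonempty.

Finally, suppose that a component of a stratum lies in a hyperplane $c_i=0$.
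By the last column of Proposition \ref{normal}, the functional $c_i$ is a
combination of $v(p)$ and $v'(p)$, or of $v(p)$ and $v(q)$. This nontrivial
combination has $n-1$ zero entries. In the first case that is impossible
because $L(a)p^a$ has at most one zero, and in the second it contradicts
\eqref{nonconst}. \qed

\subsection{Singularities at infinity}\label{sinf}

{\it Proof of part 2.} By the symmetry $t\mapsto1/t$, it is enough to treat
$D_{\min}$. It is disjoint from $D_\prec$ and $D_\times$, and its dimension
$n-2$ exceeds that of $\overline{D_\prec}\setminus D_\prec$,
$\overline{D_\times}\setminus D_\times$ and $\overline\Sigma$. So a general
$f\in D_{\min}$ has $c_3\ne0$ and lies outside
$\overline{D_\prec}\cup\overline{D_\times}\cup\overline\Sigma\cup D_{\max}$.
Such an $f$ has no multiple roots, its only preimage in $E$ is $(f,0)$, and
near $f$ we have $D_A\setminus D_{\min}\subset U$.

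Put $m=a_3-a_2$. If $m=1$, then \eqref{param} shows that the proper map $\pi$
is an immersion at $(f,0)$. So $D_A$ is smooth at $f$.

Let $m>1$, and let $W$ be any plane through $f$ transversal to $D_{\min}$.
Then $c_1,c_2$ are coordinates on $W$, and the other $c_i$ are functions of
them. The right-hand sides of \eqref{param} vanish identically at $t=0$. By
the implicit function theorem, these equations therefore define a curve
$(c_1(t),c_2(t))$ in $W$, which parameterizes the germ $(D_A\cap W,f)$. Since
$c_3\ne0$ at $f$,
$$\ord c_2(t)=m<a_3-a_1=\ord c_1(t).$$
For small $t\ne0$, the corresponding polynomial lies in $U$, and $t$ is its
only multiple root. So the parameterization is injective, and $D_A\cap W$ is a
branch of multiplicity $m$. In particular, $D_A$ is singular at $f$: a smooth
hypersurface containing $D_{\min}$ would meet $W$ transversally.

If $m\ge3$, both partial derivatives of the equation of the branch vanish to
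order at least $m-1$. Hence its Milnor number is at least $(m-1)^2>2$.

If $m=2$, choose a parameter $s$ with $c_2=s^2$. By injectivity, $c_1$ is not
an even function of $s$, so $c_1=\phi(s^2)+s^{2j+1}\psi(s^2)$ with
$\psi(0)\ne0$. The branch has the equation
$$(c_1-\phi(c_2))^2=c_2^{2j+1}\psi(c_2)^2,$$
and its Milnor number is $2j$. As $\ord c_1=a_3-a_1\ge3$, we have $j=1$ (the
ordinary cusp) if $a_3-a_1=3$, and $j>1$ otherwise. \qed

\vspace{1ex}

{\it Proof of part 1.} The map $\pi$ is bijective over $U$, hence birational
onto $D_A$. A finite birational morphism onto a normal variety is an
isomorphism, so
\begin{equation}\label{zmt}
\pi\mbox{ is an isomorphism over the normal locus of }D_A\setminus\{0\}.
\end{equation}
Since $E$ is smooth, this locus is smooth. Recall Serre's criterion
\cite[Proposition II.8.23]{H}: a reduced hypersurface in a smooth variety is
normal if its singular locus has codimension at least 2 in it.

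Let $Z$ be a component of $\sing D_A$. The set $\sing D_A$ is a cone
containing $D_\prec$, so $Z\ne\{0\}$. Choose a nonzero $f\in Z$ that lies on
no other component. If $\dim Z\le n-3$, then $D_A$ is normal near $f$ by
Serre's criterion, and hence smooth at $f$. This is a contradiction, so
$\dim Z=n-2$.

By \eqref{decomp} and Proposition \ref{sigma}, $Z$ is therefore $D_{\min}$,
$D_{\max}$, or the closure of a component of $D_\prec$ or $D_\times$. In the
last case it meets the torus by part 3. Part 2 tells exactly when $D_{\min}$
and $D_{\max}$ lie in $\sing D_A$. \qed

\begin{rem}
Outside $D_{\min}\cup D_{\max}$, the inclusion in part 4 is an equality.
Indeed, let $f\in D_A\setminus U$ be outside these two subspaces. Either $f$
has two preimages in $E$, or it has a root $p$ of multiplicity at least 3. In
the second case, $\partial/\partial t$ is tangent to $E$ at $(f,p)$ and is
killed by $d\pi$. In both cases \eqref{zmt} shows that $D_A$ is singular
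at $f$.
\end{rem}

\section{Singularities of surface projections}\label{ssurf}

Let $N\subset\Z^3$ be a finite set whose third coordinates form the set $A$,
and let $\C^N$ be the space of Laurent polynomials $F(x_1,x_2,t)$ supported at
$N$. The following is \cite[Theorem 1.6]{EVY}. It is deduced there from a
transversality theorem of \cite{ESV}; the usual parametric transversality
argument is enough.

\begin{theor}\label{whitney}
For general $F\in\C^N$, the surface $\{F=0\}\subset\CC^3$ is smooth. Over
every point of $\CC^2$, the critical points of its projection
$(x,t)\mapsto x$, if any, form a fold, a cusp, or a double fold.
\end{theor}

\begin{proof}
The map
$$\Phi:\C^N\times\CC^2\to\C^A,\qquad(F,x)\mapsto F(x,\cdot),$$
is linear and surjective for each fixed $x$, so it is a submersion. By
Proposition \ref{sigma}, $\Phi^{-1}(\Sigma)$ has codimension at least 3 and
cannot dominate $\C^N$. Thus, for general $F$, the map $\Phi_F=\Phi(F,\cdot)$
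misses $\Sigma$. The preimages of the three strata under $\Phi$ are smooth,
and a general $F$ is a regular value of their projections to $\C^N$. This
means that $\Phi_F$ is transversal to the strata.

At a simple root of $F(x,\cdot)$, the surface is smooth and projects locally
isomorphically. If $F(x,\cdot)$ has a multiple root, then $\Phi_F(x)$ lies in
a stratum. By transversality, the equations $u$, or $u$ and $w$, of this
stratum pull back to a part of a coordinate system at $x$. Near the multiple
roots, the surface is then given by the second column of Proposition
\ref{normal}. These equations define smooth surfaces whose projections are a
fold, a cusp, and a double fold.
\end{proof}

\end{document}
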